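# A short proof of rapid mixing on balanced realizations of a joint degree matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Miklós and Toroczkai proved that the restricted swap chain on the balanced realizations of any joint degree matrix has polynomial relaxation time. We prove this from first principles in about two pages (Sections 2–4), using no decomposition theorem and no earlier mixing result. The main tool is an injection that moves a single edge. An appendix, which the short proof does not use, gives the optimal bound $O(n^4)$ and removes the balance condition.

## 1. Introduction

### The theorem

Let $V$ be a set of $n$ vertices, partitioned into degree classes $V_1,\dots,V_k$. A *realization* of a joint degree matrix $J$ is a simple graph on $V$ in which every vertex has the degree of its class and exactly $J_{ij}$ edges join $V_i$ to $V_j$.

Write $d_W(v)$ for the number of neighbours of $v$ in $W$, and put $d_j=d_{V_j}$. The average $\theta_{ij}$ of $d_j$ over $V_i$ is $J_{ij}/|V_i|$ for $i\ne j$ and $2J_{ii}/|V_i|$ for $i=j$. A realization is *balanced* if $|d_j(v)-\theta_{ij}|<1$ for all $i,j$ and $v\in V_i$. Let $\Omega$ be the set of balanced realizations. We assume $|\Omega|\ge2$, as otherwise there is nothing to prove.

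A *switch* replaces edges $uw,vz$ by non-edges $vw,uz$, where the four vertices are distinct. It is a *restricted swap* if $u$ and $v$ lie in the same class.

The *restricted swap chain* stays put with probability $1/2$. Otherwise it picks distinct $u,v,w,z$ uniformly and performs the corresponding restricted swap, provided this is possible and the result lies in $\Omega$. The chain is symmetric, and each possible swap has probability at least $n^{-4}$. Let $\lambda_2$ be its second largest eigenvalue.

**Theorem 1.** *For every graphical joint degree matrix, $(1-\lambda_2)^{-1}\le 4n^{16}$.*

This is the main theorem of [EMT], with an explicit polynomial.

### Previous work

The proof in [EMT] partitions $\Omega$ into blocks. It proves a decomposition theorem by a conductance argument, in the spirit of [MR]. It then needs rapid mixing of the switch chain for almost regular graphs and for almost half-regular bipartite graphs. These two inputs are obtained by sketching modifications of the long proofs in [CDG] and [EKMS].

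I know of no other published proof, but later work offers replacements for the inputs. The shortest I know is that of Amanatidis and Kleer [AK], who build a multicommodity flow for an auxiliary chain of Jerrum and Sinclair and transform it into a flow for the switch chain. One can also use the recent theorems for arbitrary bipartite degrees [FQW] and arbitrary graphical degrees [OAI]. Each of these routes combines a decomposition theorem with separately proved mixing theorems.

On the space of *all* realizations, rapid mixing was posed as an open problem in [EMT] and proved for two classes in [AK].

### What is new

We keep the partition of [EMT]. One elementary injection (Lemma 1) simplifies both remaining parts of the proof.

- **Between blocks**, it matches adjacent blocks perfectly by single swaps. The law of total variance then replaces the decomposition theorem and Cheeger's inequality.
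- **For the mixing inputs**, it repairs each graph along an alternating trail in one move. Consecutive repaired graphs are at most two switches apart, so it suffices to bound visits to states. One lemma (Lemma 2) covers the bipartite and non-bipartite cases together, with no auxiliary chain, flow transformation or classification of defective encodings.

Irreducibility is a consequence of the proof. The only outside facts used are the variational formula for $\lambda_2$ and the Efron–Stein inequality.

Several devices are borrowed. The injection is the classical symmetric-chain map [GK]. Encoding by the complementary state is from [JS], and random pairings of the symmetric difference are used in [CDG]. Repairing degree defects is the idea behind stability (see [AK]). Couplings between blocks appear in a general setting in [HS].

The appendix adapts the method of [FQW, OAI] to prove a stronger result, which to my knowledge is new.

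**Theorem 2.** *The relaxation time $(1-\lambda_2)^{-1}$ is at most $2n^4$. For the restricted swap chain on all realizations of $J$, it is at most $6n^4$. The order $n^4$ is best possible in both cases.*

### Notation

Every finite set carries the uniform measure. If the set has an adjacency relation $\sim$, put
$$|\nabla f|^2(A)=\sum_{B\sim A}\bigl(f(A)-f(B)\bigr)^2 .$$
On $\Omega$, adjacent means differing by one restricted swap. The Dirichlet form of the chain is at least $\frac12n^{-4}\,\mathbb E|\nabla f|^2$. By the variational formula,
$$\operatorname{Var}f\le C\,\mathbb E|\nabla f|^2\ \text{ for all } f:\Omega\to\mathbb R\quad\Longrightarrow\quad(1-\lambda_2)^{-1}\le 2n^4C.\tag{1}$$

## 2. Moving one edge

**Lemma 1.** *Let $u\neq v$ be vertices, and let $W$ be a vertex set containing both or neither of them. On the set of graphs with $d_W(u)>d_W(v)$ there is an injective map that replaces one edge $uw$, with $w\in W\setminus\{u,v\}$, by the non-edge $vw$.*

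*Proof.* List $W\setminus\{u,v\}$ as $w_1,\dots,w_p$. Let $S_t$ be the number of neighbours of $u$ among $w_1,\dots,w_t$ minus the corresponding number for $v$. Then $S_0=0<S_p$.

Let $t$ be the first index at which $S$ attains its maximum. Then $uw_t$ is an edge and $vw_t$ is not. Replace $uw_t$ by $vw_t$. This lowers $S_t,\dots,S_p$ by $2$, so $t-1$ is the last index at which the new sequence attains its maximum. Hence $t$, and with it the original graph, can be recovered. ∎

## 3. Nearly equal degrees

**Lemma 2.** *Let $K$ be the complete graph on a set $T$, or the complete bipartite graph with parts $T$ and $U$, where $|T|,|U|\le n$. Let $\Lambda\neq\emptyset$ be the set of spanning subgraphs of $K$ with a given degree vector $d$, where $|d(u)-d(v)|\le1$ for all $u,v\in T$. Call two members of $\Lambda$ adjacent if they differ by a switch. Then every $f:\Lambda\to\mathbb R$ satisfies*
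$$\operatorname{Var}f\le 2n^{12}\,\mathbb E|\nabla f|^2.\tag{2}$$

*Proof.* We join two independent uniform members of $\Lambda$ by a short random path that is unlikely to visit any given state.

**Repair.** Let $\Lambda^+$ be the set of spanning subgraphs of $K$ with degree vector $d+\mathbf 1_u-\mathbf 1_v$ for some $u,v\in T$, possibly equal. If $u\ne v$, then $u$ has larger degree than $v$ in such a graph. So Lemma 1, with $W=T$ or $W=U$, maps the graphs with this degree vector injectively into $\Lambda$.

Together with the identity on $\Lambda$, this gives a map $r:\Lambda^+\to\Lambda$ that moves at most one edge and is at most $n^2$-to-one. In particular $|\Lambda^+|\le n^2|\Lambda|$.

**The path.** Let $G,G'\in\Lambda$ be independent and uniform, and let $D=G\triangle G'$. Colour $G\setminus G'$ red and $G'\setminus G$ blue. Every vertex meets equally many red and blue edges. At every vertex, pair its red edges with its blue edges uniformly at random. The resulting pairing $\pi$ is one of
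$$N(D)=\prod_v\bigl(\deg_D(v)/2\bigr)!$$
possibilities, and it splits $D$ into closed alternating trails.

Order the trails, and give each a direction and a starting point in $T$, by a rule that depends only on the uncoloured pair $(D,\pi)$. Starting from $G$, toggle the edges of $D$ in this order, two at a time. This gives graphs
$$G=Z_0,Z_1,\dots,Z_m=G',\qquad m<n^2 .$$
A completed trail changes no degree. An initial segment of even length has both ends in $T$, and it adds $1$ to the degree at one end and subtracts $1$ at the other. Hence $Z_t\in\Lambda^+$. Put $G_t=r(Z_t)$, so that $G_0=G$ and $G_m=G'$.

**Steps are short.** The graphs $G_t$ and $G_{t+1}$ have the same degrees and differ in at most six edges. Their difference is therefore empty, an alternating 4-cycle (a switch), or a closed alternating trail $v_0v_1\dots v_5v_0$.

In the last case, vertices at distance one or two along the trail are distinct. The equalities $v_0=v_3$ and $v_1=v_4$ cannot both hold, so we may assume $v_0\ne v_3$. Then $v_0v_1v_2v_3$ and $v_3v_4v_5v_0$ are 4-cycles of $K$ whose only common edge is $v_0v_3$. One of them alternates in $G_t$, and after it is switched the other alternates.

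So $G_t$ and $G_{t+1}$ are at most two switches apart, and $|f(G_t)-f(G_{t+1})|\le|\nabla f|(G_t)+|\nabla f|(G_{t+1})$. Summing over $t$ and applying Cauchy–Schwarz gives
$$\bigl(f(G)-f(G')\bigr)^2\le 4n^2\sum_{t=0}^m|\nabla f|^2(G_t).\tag{3}$$

**Visits are rare.** Let $Z_t^*=Z_t\triangle D$. The degree vectors of $Z_t$ and $Z_t^*$ add up to $2d$, so $Z_t^*\in\Lambda^+$.

Fix $t$ and $Z,Z^*\in\Lambda^+$, and consider the outcomes $(G,G',\pi)$ with $t\le m$, $Z_t=Z$ and $Z_t^*=Z^*$. They all have $D=Z\triangle Z^*$, so each has probability $1/(|\Lambda|^2N(D))$. Each is determined by its pairing, because $(D,\pi,t)$ tells us which edges have been toggled.

To count these pairings, recolour $Z\setminus Z^*$ red and $Z^*\setminus Z$ blue. Every pair of $\pi$ still has two colours, except for the two pairs at the ends of the toggled part of an unfinished trail. Reverse the colour of one half-edge in each exceptional pair, so that all pairs have two colours. There are at most $n^2$ half-edges at vertices of $T$, so there are at most $1+\binom{n^2}2\le n^4$ choices for the set of reversed half-edges. Any colouring of the half-edges of $D$ admits at most $N(D)$ pairings of red with blue. Hence there are at most $n^4N(D)$ outcomes, of total probability at most $n^4/|\Lambda|^2$.

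For $A\in\Lambda$, sum this over $Z\in r^{-1}(A)$ and $Z^*\in\Lambda^+$:
$$\mathbb P(t\le m,\ G_t=A)\le n^2\cdot n^2|\Lambda|\cdot\frac{n^4}{|\Lambda|^2}=\frac{n^8}{|\Lambda|}.$$
Taking expectations in (3) gives $2\operatorname{Var}f\le4n^2\cdot n^2\cdot n^8\,\mathbb E|\nabla f|^2$. ∎

The Efron–Stein inequality states that on a product space $\operatorname{Var}f\le\sum_i\mathbb E\operatorname{Var}_if$, where $\operatorname{Var}_i$ is the variance over coordinate $i$ alone. So (2) holds, with the same constant, on any product of sets of the kind in Lemma 2, where adjacency means a switch in one factor. Such a product is connected, as one sees by applying (2) to the indicator of a component.

## 4. Proof of Theorem 1

**The blocks.** In a balanced realization,
$$d_j(v)=\lfloor\theta_{ij}\rfloor+x_i(v,j)\qquad(v\in V_i),\tag{4}$$
with $x_i(v,j)\in\{0,1\}$. Regard $x_i$ as a bipartite graph between $V_i$ and $\{1,\dots,k\}$. Its degrees are determined by $J$. The vertex $j$ has degree $|V_i|(\theta_{ij}-\lfloor\theta_{ij}\rfloor)$, and every $v\in V_i$ has the same degree $\sum_j(\theta_{ij}-\lfloor\theta_{ij}\rfloor)$.

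Let $X_i$ be the set of all bipartite graphs with these degrees, and let $X=\prod_iX_i$. By Section 3, $X$ satisfies (2) and is connected.

For $x\in X$, let $\Omega_x$ be the set of all graphs on $V$ satisfying (4). These graphs are balanced realizations, so the sets $\Omega_x$ partition $\Omega$. A member of $\Omega_x$ is an independent choice of a graph on each $V_i$ and a bipartite graph between each $V_i$ and $V_j$. Each of these has prescribed degrees that differ by at most one within a class. A switch in any factor is a restricted swap. So every nonempty $\Omega_x$ satisfies (2).

**Adjacent blocks are perfectly matched.** Let $x'$ arise from $x$ by a switch in $x_i$ that replaces $uj,vl$ by $vj,ul$. Every $G\in\Omega_x$ has $d_j(u)=d_j(v)+1$ and $d_l(v)=d_l(u)+1$.

Apply Lemma 1 twice. First replace an edge $uw$ by $vw$ with $w\in V_j$, and then replace an edge $vz$ by $uz$ with $z\in V_l$. Since $j\ne l$, the four vertices are distinct, so this is one restricted swap. Since $u,v\in V_i$, the vertices $w$ and $z$ keep their numbers of neighbours in every class. The result therefore lies in $\Omega_{x'}$.

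We have found an injection $\phi_{xx'}:\Omega_x\to\Omega_{x'}$ with $\phi_{xx'}(G)\sim G$. There is also an injection in the other direction, so $\phi_{xx'}$ is a bijection. As $X$ is connected, all blocks have the same size. Hence $x$ is uniform on $X$ when $G$ is uniform on $\Omega$.

**Total variance.** Given $f:\Omega\to\mathbb R$, let $F(x)=\mathbb E[f\mid x]$. Split $|\nabla f|^2=|\nabla_{\rm in}f|^2+|\nabla_{\rm out}f|^2$ according to whether a swap stays in its block. The bijections and Jensen's inequality give
$$|\nabla F|^2(x)=\sum_{x'\sim x}\Bigl(\mathbb E\bigl[f-f\circ\phi_{xx'}\mid x\bigr]\Bigr)^2\le\mathbb E\bigl[\,|\nabla_{\rm out}f|^2\mid x\bigr].$$
Applying (2) on each block and on $X$,
$$\operatorname{Var}f=\mathbb E\operatorname{Var}(f\mid x)+\operatorname{Var}F\le2n^{12}\bigl(\mathbb E|\nabla_{\rm in}f|^2+\mathbb E|\nabla_{\rm out}f|^2\bigr)=2n^{12}\,\mathbb E|\nabla f|^2 .$$
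By (1), $(1-\lambda_2)^{-1}\le4n^{16}$. This completes the proof of Theorem 1. ∎

---

## Appendix. Proof of Theorem 2

We use Caputo's squared-generator method [C], following [FQW, OAI]. The overall plan, the encoding of triples, the coupling in Step 2(ii) and the form of (6) come from those papers. The additions are the treatment of the balance constraints and of the remainder in (7), which arises because only pairs inside classes are available.

### Setup

Let $\Omega$ now be either the set of balanced realizations or the set of all realizations. In the first case the *colour* of a vertex is its class. In the second case all vertices have one colour. In both cases, a realization lies in $\Omega$ exactly when any two vertices of one class have, in each colour, numbers of neighbours that differ by at most one.

A *pair* is a two-element subset $a$ of a class. An *$a$-fibre* is a maximal set of graphs in $\Omega$ that induce the same graph on $V\setminus a$. Let $E_a$ be averaging over $a$-fibres, and put $h_a=I-E_a$ and $H=\sum_ah_a$. We prove
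$$\langle f,Hf\rangle\le\mathbb E|\nabla f|^2,\qquad \|Hf\|^2\ge\gamma\langle f,Hf\rangle,\tag{5}$$
with $\gamma=1$ in the balanced case and $\gamma=1/3$ otherwise.

Restricted swaps connect $\Omega$, by Theorem 1 in the balanced case and by [CDEM] for all realizations. So the kernel of $H$ consists of the constants. Then (5) gives $\operatorname{Var}f\le\gamma^{-1}\mathbb E|\nabla f|^2$, and (1) gives both upper bounds.

For sharpness, take the joint degree matrix of $2K_2\cup K_{n-4}$ with $n\ge7$. It has three realizations, all balanced, and each move has probability $O(n^{-4})$.

For $a=\{u,v\}$, call $w\notin a$ *private* if it is adjacent to exactly one of $u,v$. Record which one by a sign $s_w=\pm1$. An $a$-fibre has a fixed set of private vertices. It consists of all sign vectors with total sum $0$ and with sum $0$ or $\pm1$ in each colour.

### Step 1: comparison with swaps

Take $s,s'$ independent and uniform in an $a$-fibre, and let $D$ be the set where they differ. On $D$, the signs of $s$ have total sum $0$, and sum $0$ or $\pm1$ in each colour. Choose uniformly a perfect matching of $D$ that joins opposite signs and matches at most one vertex of each colour outside its colour. The number of choices depends only on $D$.

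Condition on $D$, the matching, and the signs outside $D$. Every matched pair can be reversed freely, because a colour meeting $D$ in an odd set has sign sum $0$ outside $D$. So $s$ is uniform on a cube whose edges are swaps, and $s'$ is its antipode.

On a cube, Fourier expansion gives Enflo's inequality
$$\mathbb E\bigl(f(s)-f(s')\bigr)^2=4\sum_{|I|\text{ odd}}\hat f(I)^2\le4\sum_I|I|\hat f(I)^2=\mathbb E|\nabla_{\rm cube}f|^2 .$$
Hence $2\|h_af\|^2$ is at most the part of $\mathbb E|\nabla f|^2$ that comes from swaps inside $a$-fibres. A swap lies inside an $a$-fibre for at most two pairs $a$. This proves the first half of (5).

### Step 2: overlapping pairs

We show that for every triple $T=\{1,2,3\}$ inside a class,
$$\sum_{a\ne b\subset T}\langle h_af,h_bf\rangle\ge0 .$$

Condition on the graph induced on $V\setminus T$. Encode the remaining edges by labelled tokens placed on $T$:

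- If $w\notin T$ has one neighbour in $T$, put a token of charge $+1$ on that neighbour. If it has two, put a token of charge $-1$ on the non-neighbour. The token has the colour of $w$.
- If $T$ spans two edges, put a token of charge $+1$ on their common end. If it spans one edge, put a token of charge $-1$ on the third vertex. This token has the colour of $T$.

The set of tokens is fixed. The graphs correspond bijectively to the placements in which the three total charges are equal and, in each colour, the three charges differ by at most one.

Let $R_i$ be the set of tokens on $i$. It carries the same information as the neighbourhood of $i$ outside $T$, so $E_{T\setminus\{i\}}=\mathbb E[\,\cdot\mid R_i]$. The $R_i$ are exchangeable, so the operator $Q\varphi(R)=\mathbb E[\varphi(R_2)\mid R_1=R]$ is self-adjoint.

*Claim: if $Q\varphi=\rho\varphi$ and $|\rho|>1/2$, then $\varphi$ is constant.*

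(i) Let $\tau$ exchange two tokens of equal colour and charge, and put $\delta=\varphi-\varphi\circ\tau$. Then $Q\delta=\rho\delta$, and $\delta(R)=0$ unless $R$ contains exactly one of the two tokens. If $R_1$ contains exactly one, then $R_2$ contains the other with probability $1/2$. So $|\rho|\,\|\delta\|_\infty\le\frac12\|\delta\|_\infty$, and $\delta=0$. Thus $\varphi=\varphi(q,m)$, where the vectors $q$ and $m$ list the charge and the number of negative tokens in each colour.

(ii) Given $R_1$, the charge vectors of $R_2,R_3$ are uniform over a set that depends only on $q$. Indeed, any two possibilities are related by exchanging the tokens of some colours between $2$ and $3$. Given these charges too, the colours are independent.

Consider one colour, with charges $q_2,q_3$ on $2,3$ and with $t$ negative tokens outside $R_1$. The number $Y_t$ of those tokens on $2$ satisfies
$$\mathbb P(Y_t=y)\propto\omega_2(y)\,\omega_3(t-y),\qquad\omega_i(y)=\frac1{y!\,(y+q_i)!},$$
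where $\omega_i(y)=0$ if a factorial has a negative argument. The $\omega_i$ are log-concave. Comparing likelihood ratios, $Y_{t+1}$ stochastically dominates $Y_t$, and $t+1-Y_{t+1}$ dominates $t-Y_t$. The quantile coupling therefore has $Y_{t+1}-Y_t\in\{0,1\}$.

So when one coordinate of $m(R_1)$ drops by one, we can couple so that exactly one of $m(R_2),m(R_3)$ changes, by a unit step. Let $\ell$ be the largest change of $\varphi$ under a unit step in $m$. From $2\rho\varphi(R_1)=\mathbb E[\varphi(R_2)+\varphi(R_3)\mid R_1]$ we get $2|\rho|\ell\le\ell$, so $\ell=0$. For fixed $q$, the feasible $m$ form a product of intervals. Hence $\varphi=\varphi(q)$.

(iii) With one colour, $q$ is constant and we are done. In general, the three charges of a colour form a fixed multiset $\{c,c,c\}$ or $\{c\pm1,c,c\}$. Replace each colour of the latter kind by one token of charge $\pm1$ on the exceptional vertex. The resulting placement is uniform among those with equal total charges, because the three vertices can be permuted separately in each colour. So $\varphi$ is an eigenfunction with eigenvalue $\rho$ of a one-colour token system. By (i) and (ii) it is constant. This proves the claim.

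Let $f$ have mean zero, and put $\varphi_i=\mathbb E[f\mid R_i]$ and $\beta=\sum_i\|\varphi_i\|^2$. The claim gives $|\langle\varphi_i,\varphi_j\rangle|\le\frac12\|\varphi_i\|\|\varphi_j\|$ for $i\neq j$, so $\|\sum_i\varphi_i\|^2\le2\beta$. Hence $\beta=\langle f,\sum_i\varphi_i\rangle\le\|f\|\sqrt{2\beta}$, that is, $\beta\le2\|f\|^2$.

So $H_T=\sum_{a\subset T}h_a$ has no eigenvalue in $(0,1)$. Therefore $H_T^2-H_T$ is positive semidefinite, which is the required inequality.

### Step 3: two disjoint pairs

Let $a,b$ be disjoint pairs. Let $M=M_{ab}$ be the event that the edges between them form a perfect matching. Let $\sigma$ switch that matching on $M$ and be the identity elsewhere, and put $S_{ab}f=(f-f\circ\sigma)/2$. Define
$$e_{ab}=\bigl\|\mathbf 1_M\,\mathbb E[h_af\mid a\text{-fibre},\mathbf 1_M]\bigr\|^2.$$
We show that
$$\langle h_af,h_bf\rangle\ge\|S_{ab}f\|^2-\tfrac12(e_{ab}+e_{ba}).\tag{6}$$

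Condition on the graphs induced on $a$, on $b$ and on $O=V\setminus(a\cup b)$. Condition also on the number of neighbours that each vertex of $O$ has in $a$, and in $b$. Let $\alpha$ and $\beta$ be the sets of edges from $O$ to $a$ and from $O$ to $b$. Then $E_a=\mathbb E[\,\cdot\mid\beta]$ and $E_b=\mathbb E[\,\cdot\mid\alpha]$.

The $2\times2$ adjacency matrix between $a$ and $b$ has a fixed total. Its row sums are determined by $\alpha$ and its column sums by $\beta$. Since each pair lies in one class, the constraints on $a$ involve only $\alpha$, and those on $b$ involve only $\beta$. So for any feasible $\alpha$ and feasible $\beta$, the number of graphs equals the number of $2\times2$ zero-one matrices with the given margins.

If the total is not $2$, this number is $1$, and we call the whole conditional space one *cell*. If the total is $2$, the number is $\mathbf 1_A+\mathbf 1_B$, where $A$ and $B$ are the events that the row sums, respectively the column sums, equal $(1,1)$. The cells are then $M=A\cap B$, $A\setminus B$ and $B\setminus A$.

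In every cell, $\alpha$ and $\beta$ are independent. Both $E_a$ and $E_b$ preserve the space of functions constant on cells, and hence its orthogonal complement. Write $f=f_0+f_1$ accordingly.

The functions $E_af_1$ and $E_bf_1$ are centred and independent on each cell, so they are orthogonal. The orthogonal projection $S_{ab}$ kills all functions of $(\alpha,\beta)$. Therefore
$$\langle h_af_1,h_bf_1\rangle=\|f_1-E_af_1-E_bf_1\|^2\ge\|S_{ab}f\|^2 .$$

If the total is not $2$, then $h_af_0=0$. Otherwise $h_af_0$ vanishes on $A\setminus B$ and $h_bf_0$ vanishes on $B\setminus A$. Only $M$ contributes, and by Jensen's inequality
$$\langle h_af_0,h_bf_0\rangle=\mathbb P(M)\,\mathbb E[h_af\mid M]\,\mathbb E[h_bf\mid M]\ge-\tfrac12(e_{ab}+e_{ba}).$$
Averaging over the conditioning proves (6).

### Step 4: summing the errors

Work in one $a$-fibre and put $g=h_af$, so that $\mathbb Eg=0$ and $S_{ab}f=S_{ab}g$. Only pairs $b=\{w,z\}$ of private vertices contribute, and for these $M_{ab}=\{s_w\ne s_z\}$. Write $I_b$ for the indicator of this event, and put $c_b=\mathbb E[gI_b]$.

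Consider a class with $N\ge2$ private vertices. The pairs among them share a value $p=\mathbb EI_b>0$, and the contribution to $e_{ab}$ is $c_b^2/p$. For distinct private $w,y,z$ in this class, $I_{wy}-I_{wz}$ changes sign when $s_y$ and $s_z$ are exchanged, and its square is $I_{yz}$. By Cauchy–Schwarz,
$$(c_{wy}-c_{wz})^2\le p\,\|S_{a,\{y,z\}}g\|^2 .$$

Sum this over the edges of the line graph of $K_N$, whose Laplacian has spectral gap $N$ when $N\ge3$. With $\bar c$ the average of the $c_b$, we obtain
$$N\sum_b(c_b-\bar c)^2\le(N-2)\,p\sum_b\|S_{ab}g\|^2 ,$$
which also holds trivially for $N=2$. Putting $\kappa=\sum_bI_b$, with all sums inside this class,
$$\sum_b\frac{c_b^2}p\le\sum_b\|S_{ab}g\|^2+\frac{(\mathbb E\,g\kappa)^2}{\mathbb E\kappa}.\tag{7}$$

We claim that the last terms in (7), summed over all classes, are at most $(1-\gamma)\|g\|^2$.

In the balanced case $\kappa=\lfloor N^2/4\rfloor$ is constant, so these terms vanish.

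In the other case, the signs of the $L$ private vertices are uniform subject to having sum $0$. If $L\le4$, then $\kappa$ is constant unless $L=4$ and $N=2$. There are at most two such classes. For each, $\kappa$ is an indicator of mean $2/3$, so its term is at most $\|g\|^2\operatorname{Var}\kappa/\mathbb E\kappa=\|g\|^2/3$.

Now let $L\ge6$, and let $b$ range over all two-element sets of private vertices. By Cauchy–Schwarz, the sum to be bounded is at most $\sum_bc_b^2/p$, where $p=L/(2L-2)$. Also $\sum_bc_b=0$, since $\sum_bI_b$ is constant. Put
$$\mu=\mathbb E\,s_1s_2=\frac{-1}{L-1},\qquad\nu=\mathbb E\,s_1s_2s_3s_4=\frac3{(L-1)(L-3)},\qquad\Phi=\sum_{\{w,z\}}c_{wz}s_ws_z .$$
Expanding the square,
$$\mathbb E\Phi^2=(1-2\mu+\nu)\sum_bc_b^2+(\mu-\nu)\sum_w\Bigl(\sum_{z\ne w}c_{wz}\Bigr)^2\le(1-2\mu+\nu)\sum_bc_b^2 .$$
Since $\sum_bc_b^2=-\frac12\mathbb E[g\Phi]$, Cauchy–Schwarz gives
$$\sum_b\frac{c_b^2}p\le\frac{1-2\mu+\nu}{4p}\|g\|^2=\frac{L-2}{2(L-3)}\|g\|^2\le\frac23\|g\|^2 .$$
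This proves the claim.

Average (7) over the fibres, sum over classes and over $a$, and use (6). The result is
$$\sum_{a\cap b=\emptyset}\langle h_af,h_bf\rangle\ge-(1-\gamma)\langle f,Hf\rangle ,$$
where the sum is over ordered $(a,b)$. In $\|Hf\|^2=\sum_{a,b}\langle h_af,h_bf\rangle$, the diagonal terms add up to $\langle f,Hf\rangle$, and the overlapping terms have nonnegative sum by Step 2. This proves the second half of (5), and Theorem 2. ∎
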